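\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Resistant $2$-groups and sparse fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a finite $2$-group $P$ is not normal in a saturated fusion system $\F$ on $P$, then $\F$ contains the fusion system of a finite group with Sylow subgroup $P$ in which $P$ is still not normal. It follows that every Swan $2$-group is resistant; we show that this fails at every odd prime. It also follows that there are no sparse exotic fusion systems, which answers a question of Glesser, and that a $p$-group forcing $p$-nilpotency in finite groups supports only the trivial fusion system.
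\end{abstract}
\maketitle

\section{Introduction}

The first question to ask about the saturated fusion systems on a finite $p$-group $P$ is whether any of them has an essential subgroup. If none does, so that $P$ is normal in all of them, then $P$ is \emph{resistant}. The corresponding notion for finite groups is older: $P$ is a \emph{Swan group} if $N_G(P)$ controls fusion in $P$ whenever $P$ is a Sylow subgroup of a finite group $G$. Resistant groups are Swan groups, and D\'iaz, Ruiz and Viruel noted in \cite[Remark 3.2]{drv} that no counterexample to the converse was known. The obstacle to a proof is that $P$ might support exotic fusion systems, and these have not been classified, even for $p=2$.

Resistance has therefore been established one family at a time. For example, Craven and Glesser \cite{cg} determined the resistant metacyclic $2$-groups and showed that Suzuki $2$-groups are resistant. Exotic systems have since been excluded on $2$-groups of sectional rank at most $4$ \cite{oliver} and on $2$-groups of small order \cite{aovsmall}. Our main theorem places no restriction on the $2$-group or on the local structure of the fusion system.

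\begin{thm}\label{t:main}
Let $\F$ be a saturated fusion system on a finite $2$-group $P$, and suppose that $P$ is not normal in $\F$. Let $\E$ be minimal among the saturated subsystems of $\F$ on $P$ in which $P$ is not normal. Then $\E=\F_P(G)$ for a finite group $G$ with Sylow $2$-subgroup $P$, and one of the following holds:
\begin{enumerate}
\item $\E$ is constrained;
\item $G=DP$, where $D\unlhd G$ is a central product of copies of $\PSL_2(q)$ or of $\SL_2(q)$, permuted transitively by $P$, and $q=5^{2^m}$ for some $m\geq1$;
\item $|P:O_2(\E)|=2^7$, and $3$ divides $|\Aut_\E(P)|$.
\end{enumerate}
\end{thm}

This does not settle the conjecture that the Benson--Solomon systems are the only simple exotic $2$-fusion systems. It shows that, whatever exotic systems there may be, none of them is needed to decide whether a $2$-group is resistant. Together with some examples of maximal class, it determines when the two notions above agree.

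\begin{thm}\label{t:swan}
Every Swan $2$-group is resistant. For each odd prime $p$, there is a Swan $p$-group that is not resistant.
\end{thm}

A nontrivial saturated fusion system on $P$ is \emph{sparse} if its only proper saturated subsystem on $P$ is $\F_P(P)$. Glesser \cite{glesser} proved that sparse systems are constrained when $p$ is odd. He recorded examples, due to Craven, showing that this is false for $p=2$, and left open whether a sparse system can be exotic.

\begin{thm}\label{t:sparse}
Every sparse fusion system is the fusion system of a finite group. If it is not constrained, then $p=2$ and it is as in Theorem \ref{t:main}(2).
\end{thm}

\begin{cor}\label{c:nilpotent}
For any prime $p$ and any finite $p$-group $P$, the following are equivalent:
\begin{enumerate}
\item every finite group with Sylow $p$-subgroup $P$ is $p$-nilpotent;
\item every block of a finite group with defect group $P$ is nilpotent;
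\item $\F_P(P)$ is the only saturated fusion system on $P$.
\end{enumerate}
\end{cor}

Glesser's work was prompted by a question of Kessar, who asked for general principles that carry theorems from finite groups to fusion systems. We obtain two. Consider any property of saturated fusion systems on $P$ that passes to saturated subsystems on $P$. If it implies $\F=\F_P(P)$ for fusion systems of finite groups, then it does so for all saturated fusion systems. If $p=2$, the same is true with the conclusion $\F=N_\F(P)$.

Theorem \ref{t:sparse} is an analogue of Baumann's theorem \cite{baumann76} on nonsolvable groups with a nilpotent maximal subgroup. The closest results for fusion systems are those of Aschbacher \cite{aschgen} and Henke \cite{henke}, who classified obstructions to pushing up when all local subsystems are constrained. That hypothesis fails in Theorem \ref{t:main}(2) as soon as $D$ has more than one factor. We begin as they do, with the local $C(G,T)$-theorem and a subgroup chosen to maximize a Thompson subgroup. Outside case (3), this produces a four-group that is a direct factor of its centralizer. We show that its normal closure is a direct product of dihedral groups, build $G$ from the action of $P$ on this product, and prove that all fusion in $G$ takes place in $\F$. The idea of growing a dihedral or quaternion group from a nonnormal essential subgroup appears in work of Andersen, Oliver and Ventura \cite{aovamalgams}.

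\bigskip

Section \ref{s:prelim} contains background and a first reduction. The pushing-up argument is in Section \ref{s:push}, and the resulting four-groups are studied in Section \ref{s:split}. In Section \ref{s:group} we construct $G$ and prove the results above, except for the examples at odd primes, which are in Section \ref{s:odd}.

We refer to \cite{ako} for fusion systems, but write maps on the right. For a $2$-group $T$, let $m(T)$ be its $2$-rank and $\sA(T)$ its set of elementary abelian subgroups of rank $m(T)$. Put $J(T)=\gen{\sA(T)}$ and $B(T)=C_T(\Omega_1Z(J(T)))$. A finite group $H$ has \emph{characteristic $2$} if $C_H(O_2(H))\leq O_2(H)$.

\section{Preliminaries}\label{s:prelim}

A finite group is \emph{$p$-closed} if it has a normal Sylow $p$-subgroup. We call a saturated fusion system $\F$ on a $p$-group $P$ \emph{$p$-closed} if $P\unlhd\F$. By Alperin's fusion theorem, this holds if and only if $\Aut_\F(R)$ is $p$-closed for every $R\leq P$.

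We use the following standard facts about a fully normalized subgroup $R$, with $p=2$. If $R'$ is $\F$-conjugate to $R$, then some $\F$-morphism $N_P(R')\to N_P(R)$ takes $R'$ to $R$. The subgroup $RC_P(R)$ is $\F$-centric. Finally, applying the model theorem to the normalizer of $RC_P(R)$ in $N_\F(R)$ gives a finite group $Y(R)$ with these properties: $N_P(R)$ is a Sylow $2$-subgroup, the fusion system of $Y(R)$ lies in $\F$, the subgroup $RC_P(R)$ is normal and contains its centralizer, and $R$ is normal with $\Aut_{Y(R)}(R)=\Aut_\F(R)$.

We need the local $C(G,T)$-theorem in the following form. The natural module for $A_n$, with $n$ odd, is the even-weight submodule of the permutation module over $\mathbb F_2$.

\begin{thm}[Aschbacher \cite{aschfact}; see also \cite{bhs}]\label{t:cgt}
Let $H$ be a finite group of characteristic $2$ whose Sylow $2$-subgroup $T$ is not normal and lies in a unique maximal subgroup. Suppose that no nontrivial characteristic subgroup of $T$ is normal in $H$. Then $O^2(H)=D_1\cdots D_k$, where the subgroups $D_i=O^2(D_i)$ commute pairwise and are permuted transitively by $T$. Each $D_i$ has exactly one noncentral chief factor $W_i$ in $O_2(D_i)$, and one of the following holds:
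\begin{enumerate}
\item $D_i/O_2(D_i)\cong C_3$ and $|W_i|=4$;
\item $D_i/O_2(D_i)\cong\SL_2(q)$ with $q\geq4$ even, and $W_i$ is the natural module;
\item $D_i/O_2(D_i)\cong A_n$ with $n\geq5$ odd, and $W_i$ is the natural module.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:cgt}
The same conclusion holds if the hypothesis on characteristic subgroups is weakened to the following: $O^2(H)$ centralizes every characteristic subgroup of $T$ that is normal in $H$. Moreover, $[O_2(H),D_i]\leq O_2(D_i)$.
\end{cor}

\begin{proof}
Let $R$ be the largest such subgroup. An element of odd order that centralizes $O_2(H)/R$ also centralizes $R$, and so is trivial. Hence $H/R$ has characteristic $2$, and it satisfies the hypotheses of Theorem \ref{t:cgt}. Let $D_i$ be $O^2$ of the preimage of the $i$th factor. For $i\neq j$ and $a\in D_i$, the map $b\mapsto[a,b]$ is a homomorphism from $D_j$ to $R$, and so is trivial. The other assertions of the theorem lift at once. As $D_i$ is subnormal, $D_i=O^2(D_iO_2(H))$, which gives the last statement.
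\end{proof}

Most of our work concerns saturated fusion systems $\F$ on $2$-groups $P$ satisfying the following condition.
\begin{itemize}
\item[$(*)$] $\F$ is not $2$-closed, but $N_\F(R)$ is $2$-closed whenever $1\neq R\unlhd P$.
\end{itemize}

\begin{lem}\label{l:reduction}
Let $\E$ be as in Theorem \ref{t:main} and put $Z=O_2(\E)$. If $\E$ is not constrained, then $\E=PC_\E(Z)$ and $\E/Z$ satisfies $(*)$.
\end{lem}

\begin{proof}
If $Z<R\unlhd P$, then $N_\E(R)\neq\E$, so $N_\E(R)$ is $2$-closed by minimality. Hence so is $N_{\E/Z}(R/Z)=N_\E(R)/Z$. Since $\E$ is not constrained, we may take $R=ZC_P(Z)$. By \cite[Lemma 3.7]{os}, $\E$ is generated by the saturated subsystems $N_\E(ZC_P(Z))$ and $PC_\E(Z)$. The second of these is therefore not $2$-closed, and so equals $\E$.

Let $Q$ be $\E$-essential, so that $Z\leq Q$. Since $\Aut_\E(Z)$ is a $2$-group, so is the kernel of $\Aut_\E(Q)\to\Aut_{\E/Z}(Q/Z)$. Thus $\E/Z$ is not $2$-closed.
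\end{proof}

\section{Pushing up}\label{s:push}

\begin{defn}\label{d:split}
Let $\F$ be a saturated fusion system on a $2$-group $P$, and let $V\cong C_2\times C_2$ be fully normalized. Put $N=N_P(V)$ and $E=C_P(V)$. We call $V$ \emph{$\F$-split} if $|N:E|=2$, $N_P(E)=N$, and there is $\theta\in\Aut_\F(E)$ of order $3$ such that $[E,\theta]=V$ and $C=C_E(\theta)$ is normal in $N$. In this case $E=V\times C$, and we write $z$ for the involution in $V\cap Z(N)$.
\end{defn}

The aim of this section is to prove the following result.

\begin{prop}\label{p:push}
Suppose that $\F$ satisfies $(*)$. Then either $|P|=2^7$ and $3$ divides $|\Aut_\F(P)|$, or there is an $\F$-split four-group with $C_P(z)>N$.
\end{prop}

\subsection{A maximal local subgroup}

For a $2$-group $X$, let
\[\nu(X)=(m(X),|J(X)|,|B(X)|,|X|),\]
and order these tuples lexicographically. If $X<X'$ then $\nu(X)<\nu(X')$. Among the subgroups $R_0\leq P$ with $\Aut_\F(R_0)$ not $2$-closed, choose one for which $\nu(N_P(R_0))$ is maximal. We may take $R_0$ to be fully normalized. Put $T=N_P(R_0)$, $J=J(T)$ and $B=B(T)$. By $(*)$ we have $T<P$, and so $T<N_P(T)$. The choice of $R_0$ has the following consequences.
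\begin{itemize}
\item[(M1)] If $\Aut_\F(R)$ is not $2$-closed and $T\leq N_P(R)$, then $T=N_P(R)$. In particular, $\Aut_\F(R)$ is $2$-closed whenever $R$ is characteristic in $T$.
\item[(M2)] Suppose that $\Aut_\F(R)$ is not $2$-closed. Any $\F$-conjugate of $J$ in $N_P(R)$ equals $J(N_P(R))$, and any $\F$-conjugate of $B$ in $N_P(R)$ equals $B(N_P(R))$.
\end{itemize}

Let $H$ be minimal among the subgroups of $Y(R_0)$ that contain $T$ and are not $2$-closed, and put $Q=O_2(H)$. Then $H$ has characteristic $2$, the only maximal subgroup containing $T$ is $N_H(T)$, and $H=\gen{T^H}$. Thus every $2$-closed quotient of $H$ is a $2$-group, and Corollary \ref{c:cgt} applies by (M1).

\begin{lem}\label{l:cases}
One of the following holds.
\begin{enumerate}
\item There is a four-group $V\leq P$ with $\Aut_\F(V)\cong S_3$ that is normalized by $B$ and not centralized by $J$.
\item $H/Q\cong\SL_2(q)$ with $q\geq4$. Writing $D=O^2(H)$ and $V=[Q,D]$, we have $V\leq J\cap\Omega_1Z(Q)$, the module $V/C_V(D)$ is natural, and $|V:C_V(T)|=q$.
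\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega=\Omega_1Z(Q)$. An involution in $Z(P)$ lies in $\Omega$, and by $(*)$ its centralizer in $H$ is $2$-closed. Hence $V_i=[\Omega,D_i]$ is nontrivial. As $D_i$ has only one noncentral $2$-chief factor, $[Q,D_i]=V_i$ and $V_i/C_{V_i}(D_i)\cong W_i$. Also $J\not\leq Q$, since otherwise $J=J(Q)$ would contain $\Omega$ and be centralized by $O^2(H)$. If $A\in\sA(T)$ normalizes a subgroup $W\leq\Omega$, then $C_A(W)W$ is elementary abelian, and so
\begin{equation}\label{e:offender}
|W:C_W(A)|\leq|A:C_A(W)|.
\end{equation}

Suppose first that $D_i/O_2(D_i)\cong C_3$. Then the $V_i$ are four-groups and generate their direct product. Let $A\in\sA(T)$, and let $W$ be the product of an $A$-orbit of $l$ of them. Since $A$ is abelian, $|A:C_A(W)|\,|C_W(A)|=4l$. So (\ref{e:offender}) gives $4^l\leq4l$, that is, $l=1$. Thus $J$ normalizes each $V_i$. If $J$ centralized one $V_i$ then it would centralize all of them, and hence $O^2(H)Q/Q$, forcing $J\leq Q$. So $[V_1,J]$ has order $2$ and lies in $Z(J)$. It is centralized by $B$, which therefore normalizes $V_1$. This gives (1).

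In the other cases, let $K$ be the preimage in $D_1$ of an $N_T(D_1)$-invariant Borel subgroup of $\SL_2(q)$ or point stabilizer in $A_n$. Then $\gen{K^T}T$ is a proper subgroup of $H$, and so is $2$-closed. In the alternating case this forces $n=5$, and we put $q=4$. An element $h\in K$ of order $q-1$ now normalizes $T$. As $h^{-1}h^t\in T$ for all $t\in T$, we see that $T$ normalizes $D_1$ and induces no outer automorphism on $D_1/O_2(D_1)\cong\SL_2(q)$. Hence $k=1$ and $H/Q\cong\SL_2(q)$.

Put $V=V_1$ and choose $A\in\sA(T)$ with $A\not\leq Q$. On the natural $A_5$-module, the fixed spaces of an involution and of a four-group have codimensions $2$ and $3$, so this module is excluded by (\ref{e:offender}). For the natural $\SL_2(q)$-module we get $|V:C_V(A)|=|A:A\cap Q|=q$. Therefore $T=AQ$ and $(A\cap Q)V\in\sA(T)$, which gives (2).
\end{proof}

\subsection{The case of $\SL_2(q)$}

\begin{lem}\label{l:sl2}
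In case (2) of Lemma \ref{l:cases}, $|P|=2^7$ and $3$ divides $|\Aut_\F(P)|$.
\end{lem}

\begin{proof}
Put $V_0=C_V(D)$, and let $h\in N_D(T)$ have order $q-1$. From the action on the natural module,
\begin{equation}\label{e:comm}
[v,u]\in C_V(T)\setminus V_0\qquad\text{for }v\in V\setminus C_V(T)\text{ and }u\in T\setminus Q.
\end{equation}
For $d\in D$ of odd order we have $Q=VC_Q(d)$, so $D$ centralizes $\Phi(Q)$.

Choose $x\in N_P(T)\setminus T$ with $x^2\in T$. If $V^x\leq Q$, then $VV^x$ is normalized by both $H$ and $x$, contrary to (M1). So $V^x\not\leq Q$, and $V\cap Q^x=C_V(V^x)=C_V(T)$. Comparing orders, $T=VV^x(Q\cap Q^x)$. An element of $T$ outside $Q\cup Q^x$ has the form $uvc$, with $u\in V^x\setminus Q$, $v\in V\setminus C_V(T)$ and $c\in Q\cap Q^x$. Its square $[u,v]c^2$ is nontrivial, because $D$ centralizes $c^2$ but not $[u,v]$. Thus every involution of $T$ lies in $Q\cup Q^x$.

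Put $Q_1=J\cap Q=C_J(V)$ and $Q_2=Q_1^x$. We claim that
\begin{equation}\label{e:partner}
\text{if }y\in\Aut(J)\text{ and }[V^y,V]\neq1,\text{ then }Q_1^y=Q_2.
\end{equation}
Take $u\in V^y\setminus Q$. Then $u\in Q_2$, so $u=u_0c$ with $u_0\in V^x$ and $c\in Q_1\cap Q_2$. By (\ref{e:comm}), transported by $y$, the map $g\mapsto[g,u]$ is a homomorphism on $J$ with kernel $Q_1^y$. Its image has order $q$, so it equals $[V,u]$, which meets $V_0$ trivially. On the other hand,
\[[Q_1\cap Q_2,u]=[Q_1\cap Q_2,c]\leq\Phi(Q)\cap V\leq V_0.\]
Hence $u$ centralizes $V^x(Q_1\cap Q_2)=Q_2$, proving (\ref{e:partner}). Taking $y=xh$ shows that $h$ normalizes $Q_2$. As $J=Q_1Z(Q_2)$, it follows that $[J,h]\leq VZ(Q_2)$.

We next show that $P=T\gen x$. Regard $h$ as an element of $\Aut_\F(J)$, and let $y\in N_P(J)$. By (M1), $h^{-1}h^y\in O_2(\Aut_\F(J))$. Suppose that $Q_1^y\notin\{Q_1,Q_2\}$. Applying (\ref{e:partner}) to $y$ and to $yx^{-1}$, we find that $V^y\leq Q_1\cap Q_2$. As $V^y\not\leq Q_2^y$, we have $Q_2^y\neq Q_2$, so (\ref{e:partner}) applied to $xy$ gives $V\leq Q_2^y$. Therefore $V$ centralizes $V^yZ(Q_2^y)$, which contains $[J,h^y]$. So $h^y$ centralizes $J/Q_1$, and $h^{-1}h^y$ acts there with odd order greater than $1$, a contradiction. Thus $Q_1^y\in\{Q_1,Q_2\}$. Since $Q_1\unlhd H$, (M1) gives $N_P(Q_1)=T$, and so $N_P(J)=T\gen x$.

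If $A\in\sA(T\gen x)$ is not contained in $T$, then $A\cap T$ lies in $Q\cup Q^x$ and is centralized by an element interchanging $Q$ and $Q^x$. So $A\cap T\leq Q\cap Q^x$, and $(A\cap T)V$ is elementary abelian of order at least $q|A|/2>|A|$. This is impossible, so $J(N_P(J))=J$. Thus $N_P(J)$ is self-normalizing, and $P=T\gen x$.

The element $h^{-1}h^x$ lies in $O_2(\gen{h,h^x})$, so it centralizes the irreducible module $J/Q_1$. Conjugation by $x$ is therefore an isomorphism of $\mathbb F_2\gen h$-modules from $J/Q_2\cong V/C_V(T)$ to $J/Q_1\cong T/Q$. On these, $h$ acts as multiplication by $\lambda^{-1}$ and by $\lambda^2$, for a generator $\lambda$ of $\mathbb F_q^\times$. So $q-1$ divides $2^j+1$ for some $2^j<q$, and hence $q=4$.

As $\Aut_\F(T)$ is $2$-closed, conjugation by $h$ extends from $T$ to an $\F$-automorphism of $P$ of odd order. We may choose $x$ to be fixed by this extension. Then $C_0=C_T(h)$ lies in $Q\cap Q^x$. Also $Q=VC_0$ and $T=VV^xC_0$, so $C_0\unlhd P$ and $[T,h]\leq VV^x$. The group $D/V$ is a perfect central extension of $\SL_2(4)$, so $T\cap D=V[T\cap D,h]\leq VV^x$. Thus each $c\in C_0$ is centralized by a Sylow $2$-subgroup of $D$. Taking its relative trace in the abelian $D$-invariant group $\gen cV$, we obtain an element $c^ev$ centralized by $D$, with $e$ odd and $v\in V$. Then $v\in C_V(h)=V_0$, so $D$ centralizes $c$. Hence $C_0\unlhd H$, and $(*)$ gives $C_0=1$. Therefore $Q=V$ has order $16$, and $|P|=2^7$.
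\end{proof}

\subsection{The case of a four-group}

\begin{lem}\label{l:four}
In case (1) of Lemma \ref{l:cases}, a fully normalized conjugate of $V$ is $\F$-split and satisfies $C_P(z)>N$.
\end{lem}

\begin{proof}
Replace $V$, $J$ and $B$ by their images under an $\F$-morphism that makes $V$ fully normalized. Put $N=N_P(V)$ and $E=C_P(V)$. Then $|N:E|=2$, and $J=J(N)$ and $B=B(N)$ by (M2). Characteristic subgroups of $B$ still have $2$-closed automizers. Let $\gen z=[V,N]$.

We first construct $\theta$, using an argument of Baumann \cite{baumann79}. Choose $A\in\sA(N)$ and $\tau\in A\setminus E$. Then $(A\cap E)V\in\sA(N)$, so $V\leq J$ and $\sA(E)\subseteq\sA(N)$. The group $Z_0=\Omega_1Z(J(E))$ therefore contains $\Omega_1Z(E)$ and $\Omega_1Z(J)$, and lies in $(A\cap E)V$. Thus $[Z_0,\tau]\leq V$. In $Y(V)$, take a conjugate $\tau'$ of $\tau$ that acts differently on $V$, and let $\theta$ be the $3$-part of $\tau\tau'$. Then $\tau$ inverts $\theta$, and $[Z_0,\theta]=V$. So $\theta$ normalizes $V\Omega_1Z(J)$, and hence also its centralizer in $E$, which is $B\cap E$. Since $\tau$ centralizes $E/(B\cap E)$ and inverts $\theta$, we get $[E,\theta]\leq B\cap E$.

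It follows that $L=B\gen\theta$ is a group of characteristic $2$, with $L/(B\cap E)$ dihedral of order twice a power of $3$. Every $2$-closed quotient of $L$ is a $2$-group, so Corollary \ref{c:cgt} applies to $L$. As $\gen\theta$ is a cyclic Sylow $3$-subgroup, there is only one factor $D_i$. Thus $\theta$ has order $3$, and $[E,\theta]=[B\cap E,\theta]=V$. The group $C=C_E(\theta)$ is normal in $N=VC\gen\tau$.

To prove that $N_P(E)=N$, we show that $V$ is $\Aut_\F(E)$-invariant. Let $t\in\Aut_\F(E)$ be conjugation by $\tau$, and suppose that two conjugates $t^\alpha$ and $t^\beta$ generate a $2$-group. Choose an $\F$-isomorphism $\psi$ from $E$ to a fully normalized subgroup $E^*$ that carries this $2$-group into $\Aut_P(E^*)$. Both $\alpha\psi$ and $\beta\psi$ extend to $N$, and by (M2) both extensions take $J$ to $J(N_P(E^*))$. Since $JE/E=\gen{\tau E}$, it follows that $t^\alpha$ and $t^\beta$ agree modulo $\Inn(E)$, and so agree on $\Omega=\Omega_1Z(E)$. Passing to a Sylow $2$-subgroup of a dihedral group, we deduce that any two conjugates of $t$ that generate a $2$-group on $\Omega$ agree on $\Omega$.

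Now $t$ acts on $\Omega$ as a transvection. Its three $\gen\theta$-conjugates have centers $\gen v$ and axes $\gen v\times(\Omega\cap C)$, for $1\neq v\in V$, and these axes cover $\Omega$. The center of any conjugate of $t$ thus lies in the axis of one of these three. The two transvections then generate a $2$-group, and so coincide. Hence $V$ is generated by the centers of all conjugates of $t$, and is $\Aut_\F(E)$-invariant. So $V$ is $\F$-split.

Finally, suppose that $C_P(z)=N$. Let $X\geq N$ be maximal such that $W=\gen{V^X}$ is abelian. Since $V\leq W\leq E$, both $\theta$ and $\tau$ normalize $W$, so $\Aut_\F(W)$ is not $2$-closed. Thus $X<P$ by $(*)$, and $J(X)=J$ by (M2). For $g\in N_P(X)$, the group $V^g$ is then normal in $J$, and $[V,V^g]\leq\gen z\cap\gen{z^g}$. If $z^g=z$ then $V^g=V$. So $[V,V^g]=1$ in all cases, which contradicts the maximality of $X$.
\end{proof}

Proposition \ref{p:push} follows from the last three lemmas.

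\section{Split four-groups}\label{s:split}

In this section $V$ is an $\F$-split four-group, with the notation of Definition \ref{d:split}. We put $P_1=C_P(z)$ and assume that $P_1>N$. Note that $z\notin\Phi(E)=\Phi(C)$.

\begin{lem}\label{l:dihedral}
The group $\Delta_1=\gen{V^{P_1}}$ is nonabelian dihedral with center $\gen z$, and $P_1$ is transitive on its noncentral involutions.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{e:rigid}
\text{if }g\in P_1\text{ and }V^g\leq E\text{ is normalized by }N,\text{ then }V^g=V.
\end{equation}
Indeed, $N=N^g$, so $[C,V^g]\leq C\cap\gen z=1$. Thus $E=E^g$, and $g\in N$.

Let $X$ be maximal subject to $N\leq X\leq P_1$ and $\Delta=\gen{V^X}$ being dihedral, where we allow $\Delta=V$. If $\Delta$ is nonabelian, then neither of its classes of noncentral involutions generates it, so $X$ fuses the two classes. It therefore suffices to prove that $X=P_1$. If not, choose $x\in N_{P_1}(X)\setminus X$ with $x^2\in X$. We obtain a contradiction by showing that $\Delta\Delta^x$ is dihedral.

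If $\Delta=V$, then $X=N$, and (\ref{e:rigid}) gives $VV^x\cong D_8$. So let $|\Delta|=2^n\geq8$. As $N\leq X$ and $x\notin X$, the groups $\Delta$ and $\Delta^x$ have no four-subgroup in common. Suppose that a noncentral involution $w$ of $\Delta^x$ normalizes a four-subgroup of $\Delta$, which we may take to be $V$. Let $\rho\in\Delta^x$ have order $4$. Since $\gen\rho\unlhd X$ and $\rho^2=z$, we have $\rho\in N\setminus E$. So $w$ or $w\rho$ lies in $E$. As $\Delta^x\cap E$ has no element of order $4$, it is a four-group, and it is normalized by $N$. This contradicts (\ref{e:rigid}).

Index the noncentral involutions of $\Delta$ by $\mathbb Z/2^{n-1}$ in the usual way. A noncentral involution $w\in\Delta^x$ acts on them as $i\mapsto ui+a$, where $(u+1)a=0$. Suppose that $a$ is even. If $u\equiv3\pmod4$ then $w$ has a fixed point, and if $u\equiv1\pmod4$ then $2a=0$. In both cases $w$ normalizes a four-subgroup. So $a$ is odd, and $\Delta=\gen{v,v^w}$ for $v\in V\setminus\gen z$. By symmetry $\Delta^x=\gen{w,w^v}$, and so $\Delta\Delta^x=\gen{v,w}$ is dihedral.
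\end{proof}

Let $\Delta_1,\dots,\Delta_r$ be the $P$-conjugates of $\Delta_1$, and let $\gen{z_i}=Z(\Delta_i)$. Since $N_P(\Delta_1)=P_1$, the $z_i$ are distinct.

\begin{lem}\label{l:product}
We have $\gen{V^P}=\Delta_1\times\dots\times\Delta_r$.
\end{lem}

\begin{proof}
Let $X\geq P_1$ be maximal such that the $X$-conjugates of $\Delta_1$ commute pairwise, and let $\Delta$ be their product. This product is direct: otherwise $z$ would be a product of other $z_i$, and so would lie in $\Phi(E)$. Suppose that $X<P$, and choose $x\in N_P(X)\setminus X$ with $x^2\in X$.

Suppose that some $w\in\Delta^x$ does not normalize $\Delta_1$. Taking the commutator of $[v,w]=vv^w$, for $v\in V\setminus\gen z$, with an element of order $4$ in $\Delta_1$ shows that $z\in\Delta^x$. Hence $\gen{z^X}\leq\Delta^x$. The projection of $\gen{z^X}$ to a factor of $\Delta^x$ is elementary abelian and is invariant under the normalizer of that factor, so it is central by Lemma \ref{l:dihedral}. Thus $w$ centralizes $z$, a contradiction.

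So $\Delta^x$ normalizes each factor $\Delta_i$ of $\Delta$, and by symmetry $\Delta$ normalizes each factor $\Delta_j$ of $\Delta^x$. If $[\Delta_i,\Delta_j]\neq1$, then $z_i\in\Delta_i\cap\Delta_j$ is central in $\Delta_j$, so $z_i=z_j$. This is impossible, as $x\notin X\geq P_1$. Hence $[\Delta,\Delta^x]=1$, contrary to the choice of $X$.
\end{proof}

The next lemma says that the complement $C$ is respected by all fusion in $\F$.

\begin{lem}\label{l:canonical}
For each $\F$-conjugate $V'$ of $V$ there is a subgroup $C(V')$ with $C_P(V')=V'\times C(V')$, such that $C(V)=C$ and the following hold.
\begin{enumerate}
\item If $V'\leq R\leq C_P(V')$ and $\phi\colon R\to P$ lies in $\F$, then $(R\cap C(V'))\phi\leq C(V'\phi)$.
\item The automorphisms of $C_P(V')$ that centralize $C(V')$ and act with order $3$ on $V'$ lie in $\F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R\geq V$ be fully normalized in $C_\F(V)$. The $\F$-automorphisms of $R$ that centralize $V$ and $R/V$ form a normal $2$-subgroup of $\Aut_{C_\F(V)}(R)$. They are therefore induced by $E$, so they normalize $R\cap C$, and so they are trivial. For $\alpha\in\Aut_{C_\F(V)}(R)$, the commutator $[\alpha,\theta|_R]$ is such an automorphism. Hence $\alpha$ normalizes $C_R(\theta)=R\cap C$. By Alperin's fusion theorem, $C$ is strongly closed in $C_\F(V)$.

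Since $\theta$ and $N$ preserve $C$ and together induce $\Aut(V)$, this proves (1) when $V'=V'\phi=V$. In general, choose $\psi\colon C_P(V')\to E$ in $\F$ with $V'\psi=V$, and let $C(V')$ be the preimage of $C$. The special case shows that this does not depend on $\psi$, and gives (1). As $\theta$ normalizes the image of $\psi$, we also get (2).
\end{proof}

\begin{lem}\label{l:untwisted}
If $\F$ satisfies $(*)$, then $\Delta_j\leq C$ for all $j\neq1$.
\end{lem}

\begin{proof}
Choose $\tau\in N_{\Delta_1}(V)\setminus V$. As $\Delta_j$ centralizes $V$ and $\tau$, it lies in $\gen zC$. If the lemma fails, we may therefore assume that a noncentral involution $v_2\in\Delta_2$ lies in $zC$. Choose noncentral involutions $v_i\in\Delta_i$ for $i\neq2$, with $v_1\in V$. Put $V_i=\gen{z_i,v_i}$, and write $A=V_1\times\dots\times V_r$ additively.

By Lemma \ref{l:canonical}, together with the action of $N_{\Delta_i}(V_i)$, the group $\Aut_\F(A)$ contains the transvection $s_i\colon a\mapsto a+\lambda_i(a)v_i$ with axis $\gen{v_i}\times(A\cap C(V_i))$. For $j\neq i$, the element $z_j$ is a square in $C_P(V_i)$, so $\lambda_i(z_j)=0$. Also $\lambda_i(z_i)=1$ and $\lambda_1(v_2)=1$. Hence $s=s_2s_1s_2$ is given by
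\[a\mapsto a+(\lambda_1(a)+\lambda_2(a))w,\qquad w=v_1+\lambda_2(v_1)v_2.\]
Both $s$ and $\tau$ fix the involution $z_1+\dots+z_r\in Z(P)$. But $z_1s=z_1+w$ and $w\tau=w+z_1$, so they induce $S_3$ on $\gen{z_1,w}$. This contradicts $(*)$.
\end{proof}

\section{Subsystems that come from finite groups}\label{s:group}

\begin{prop}\label{p:group}
Let $\F$ be a saturated fusion system on a $2$-group $P$, with $\F=PC_\F(Z)$ for some $Z\unlhd P$. Suppose that $\ov\F=\F/Z$ satisfies $(*)$ and has a split four-group as in Proposition \ref{p:push}. Then there is a group $G$ as in Theorem \ref{t:main}(2) such that $\F_P(G)$ is contained in $\F$ and is not $2$-closed.
\end{prop}

We apply Section \ref{s:split} to $\ov\F$, placing bars on all of its notation. Let $X$, $C$, $E$, $N$ and $P_1$ be the preimages in $P$ of $\ov V$, $\ov C$, $\ov E$, $\ov N$ and $\ov P_1$, and let $|\ov\Delta_1|=2^n$. Every $\F$-automorphism of odd order of a subgroup containing $Z$ centralizes $Z$.

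\subsection{Lifting the dihedral groups}

Lift $\ov\theta$ to $\theta\in\Aut_\F(E)$ of odd order, and put $U=[E,\theta]$. Then $\theta$ has order $3$ and $C=C_E(\theta)$ is normal in $E$, so $U$ centralizes $C$. Thus $U\gen\theta$ is a central extension of $A_4$ with no quotient of order $2$, and $U$ is a four-group or $Q_8$. We have $E=UC$ and $X=UZ$. Moreover,
\begin{equation}\label{e:U}
[X,\beta]=U\quad\text{for every nontrivial }\beta\in\Aut_\F(X)\text{ of odd order.}
\end{equation}
Indeed, $X$ is fully normalized, so the normal $2$-subgroup of $\Aut_\F(X)$ that acts trivially on $\ov V$ equals $\Aut_E(X)$. Hence $\gen\beta$ is $E$-conjugate to $\gen{\theta|_X}$. In particular, (\ref{e:U}) shows that $U\unlhd N$.

\begin{lem}\label{l:lift}
The group $\Delta_1=\gen{U^{P_1}}$ is dihedral of order $2^n$ if $U$ is abelian, and is generalized quaternion of order $2^{n+1}$ otherwise.
\end{lem}

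\begin{proof}
Choose a $P_1$-conjugate $U^*$ of $U$ and elements $v\in U$ and $w\in U^*$ whose images generate $\ov\Delta_1$. The group $K=\gen{v,w}$ contains some $\tau\in N\setminus E$, so it contains $U=\gen{v,v^\tau}$. Similarly it contains $U^*$, and so $K=\Delta_1$. Now $K\cap Z$ is central in $K$, and $\gen{vw}(K\cap Z)$ is abelian of index $2$, so $[K,K]$ is cyclic.

If $U\cong Q_8$, then $[v,\tau]$ has order $4$. So $Z(U)$, and likewise $Z(U^*)$, is the subgroup of order $2$ in $[K,K]$. In either case, then, $Z_1=U\cap Z$ equals $U^*\cap Z$, and $K/Z_1$ is generated by two involutions. The center of this dihedral group lies in the four-group $U/Z_1$, so $K\cap Z=Z_1$. If $U\cong Q_8$, then every involution of $K/Z_1$ lifts to an element of order $4$, and so $K$ is generalized quaternion.
\end{proof}

Let $\Delta_1,\dots,\Delta_r$ be the $P$-conjugates of $\Delta_1$. For $j\neq1$ we have $\Delta_j\leq C$, by Lemma \ref{l:untwisted}. These $\Delta_j$ are permuted by $P_1$, so they lie in the core of $C$ in $P_1$, and they centralize $\Delta_1$.

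\subsection{Construction of the group}

Let $q=5^{2^{n-2}}$. Put $L=\PSL_2(q)$ if $U$ is abelian, and $L=\SL_2(q)$ otherwise. The Sylow $2$-subgroup $M$ of $\mathbb F_q^\times$ has order $2^n$. The maps
\[t\mapsto at^{\pm5^i}\qquad(a\in M)\]
of the projective line form a subgroup $\Sigma$ of $\mathrm{P\Gamma L}_2(q)=\Aut(L)$. It has order $2^{2n-1}$, and acts faithfully on $M$ as its holomorph. The subgroup $\Sigma_0=\Sigma\cap\PSL_2(q)$ is a dihedral Sylow $2$-subgroup of $\PSL_2(q)$, of order $2^n$. Let $L_0$ and $U_0$ be the preimages in $L$ of $\Sigma_0$ and of $\{t\mapsto\pm t^{\pm1}\}$. The group $\Gamma$ of field automorphisms centralizes $O^2(N_L(U_0))$, since that subgroup is defined over $\mathbb F_5$.

\begin{lem}\label{l:action}
There are a homomorphism $\pi\colon P_1\to\Sigma$ and a $P_1$-equivariant isomorphism $\iota\colon\Delta_1\to L_0$ such that $U\iota=U_0$, $C\pi\leq\Gamma$, and $a\pi$ is conjugation by $a\iota$ for each $a\in\Delta_1$. The kernel of $\pi$ contains the core of $C$ in $P_1$.
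\end{lem}

\begin{proof}
Suppose that $U$ is abelian, and let $v\in U\setminus Z(\Delta_1)$. By Lemma \ref{l:dihedral}, $|P_1:E|=2^{n-1}$, so $\gen vC$ has $2^n$ cosets in $P_1$. The group $\Delta_1$ has two orbits on them, with point stabilizers from its two classes of noncentral involutions. The same is true of $\Sigma_0$ on $M$. We may thus identify the cosets with $M$ in such a way that $\Delta_1$ becomes $\Sigma_0$ and the trivial coset becomes $1$. This defines $\iota$, and $U\iota=U_0$.

The centralizer of $\Sigma_0$ in $\Sym(M)$ has order $4$, and $|\Aut(\Sigma_0)|=2^{2n-3}$. Comparing orders, the normalizer of $\Sigma_0$ in $\Sym(M)$ is $\Sigma$. So the action on cosets defines $\pi$. The group $C$ fixes the point $1$. It centralizes the elements of order $4$ in $\Delta_1$, since these lie in $N$ and $C\cap\Delta_1=1$. So each element of $C$ acts on $M$ as $t\mapsto t^u$ with $u\equiv1\pmod4$, that is, $C\pi\leq\Gamma$.

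If $U\cong Q_8$, choose any isomorphism $\iota$ with $U\iota=U_0$. The group $\Sigma$ acts faithfully on $L_0$, and $|\Aut(L_0)|=2^{2n-1}$, so $\Sigma=\Aut(L_0)$. Let $\pi$ be given by conjugation on $\Delta_1$. The centralizer of $U_0$ in $\Aut(L_0)$ has order $2^{n-2}$, and so equals $\Gamma$. Thus $C\pi\leq\Gamma$.
\end{proof}

Inducing $\pi$ from $P_1$ to $P$ gives an action of $P$ on $L^r$, and $\iota^{-1}$ extends to a $P$-equivariant epimorphism $\kappa\colon L_0^r\to\Delta_1\cdots\Delta_r$. Since $\Delta_j\leq\ker\pi$ for $j\neq1$, the elements $a$ and $a\kappa$ act on $L^r$ in the same way for each $a\in L_0^r$. Hence the elements $a^{-1}(a\kappa)$ form a normal subgroup of $L^r\rtimes P$ that meets $P$ trivially. Let $G$ be the quotient by this subgroup.

Then $P$ is a Sylow $2$-subgroup of $G=DP$, where $D=L_1\cdots L_r$ is the image of $L^r$. We have $L_i\cap P=\Delta_i$ and $[Z,D]=1$, and $C$ centralizes $O^2(N_{L_1}(U))$. Since $N_{L_1}(U)$ induces $S_3$ on $\ov V$, the system $\F_P(G)$ is not $2$-closed.

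\subsection{Comparison of fusion}

The following lemma completes the proof of Proposition \ref{p:group}.

\begin{lem}\label{l:subsystem}
We have $\F_P(G)\subseteq\F$.
\end{lem}

\begin{proof}
By Alperin's fusion theorem, it suffices to consider a subgroup $R$ that is $P$ or is $\F_P(G)$-essential, and to show that each $g\in N_G(R)$ of odd order induces an $\F$-automorphism $\alpha$ of $R$. Here $R=O_2(N_G(R))\geq Z$ and $g\in D$.

\emph{Step 1: the form of $\alpha$.} Let $R_i\leq\Delta_i$ be the preimage of the projection of $R\cap D$ to $L_i/Z(L_i)$. The $2$-group $R_1\cdots R_r$ is normalized by $N_G(R)$, so it lies in $R$, and hence equals $R\cap D$. Write $g=g_1\cdots g_r$, with $g_i\in L_i$ of odd order. As $[R,g]\leq R_1\cdots R_r$, the product of the $g_i$ over any one $R$-orbit of indices normalizes $R$. So we may assume that $g=\prod_{i\in I}g_i$ for a single orbit $I$, and, after conjugating in $P$, that $1\in I$.

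If $g_1$ centralizes $R_1$, then each $g_i$ centralizes $R_i$, and $\alpha=1$ by coprime action. Otherwise $R_1$ is a four-group or $Q_8$, and after conjugating in $P_1$ we have $R_1=U$. Put $W=\prod_{i\in I}R_i$, $K=C_R(g)$ and $K_1=K\cap P_1$, so that $R=KW$. The group $K_1$ centralizes $g_1$, and so acts trivially on $\ov V$. Thus $K_1\leq C_E(g_1)=C$. Modulo $Z$, we have $\ov R=\ov W\rtimes\ov K$, where $\ov W=\prod_{i\in I}\ov R_i$ is the module induced from the $\ov K_1$-module $\ov V$. The automorphism $\ov\alpha$ centralizes $\ov K$ and has order $3$ on each $\ov R_i$ with $i\in I$.

\emph{Step 2: there is $\sigma\in\Aut_{\ov\F}(\ov R)$ of odd order that centralizes $\ov R/\ov W$ and agrees with $\ov\alpha$ on $\ov W$.} Choose $\phi\colon N_{\ov P}(\ov W)\to\ov P$ in $\ov\F$ with $\ov W\phi$ fully normalized. Then $Y=C_{\ov P}(\ov W\phi)$ is $\ov\F$-centric. By Lemmas \ref{l:canonical} and \ref{l:untwisted}, $\ov R_j\phi\leq C(\ov R_i\phi)$ for distinct $i,j\in I$. Therefore
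\[Y=\ov W\phi\times Y_0,\qquad\text{where }Y_0=\bigcap_{i\in I}C(\ov R_i\phi).\]
Let $\gamma\in\Aut(Y)$ act as $\phi^{-1}\ov\alpha\phi$ on the first factor and trivially on the second. It lies in $\ov\F$ by Lemma \ref{l:canonical}(2).

The group $\ov R\phi$ normalizes both factors, and $\gamma$ commutes with the action of $Y(\ov R\phi)$ on $Y$. By the extension axiom, $\gamma$ extends to a morphism $\gamma'$ on $Y(\ov R\phi)$. Each element $a$ of this group acts on $Y$ as $a\gamma'$ does, so $a\gamma'\in aZ(Y)$. Thus $\gamma'$ is an automorphism, and on passing to a power we may assume that it has odd order. Then
\[[Y(\ov R\phi),\gamma']=[Z(Y),\gamma]=\ov W\phi.\]
So $\gamma'$ normalizes $\ov R\phi$, and we take $\sigma=\phi\gamma'\phi^{-1}$.

\emph{Step 3: $\ov\alpha$ lies in $\ov\F$.} The group $C_{\ov R}(\sigma)$ is a complement to $\ov W$, so it has the form $\{k\,d(k):k\in\ov K\}$ for a cocycle $d\colon\ov K\to\ov W$. Now $\sigma$ normalizes $\ov K_1\ov W\leq\ov E$. By Lemma \ref{l:canonical}(1) it preserves the decomposition
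\[\ov K_1\ov W=\ov V\times(\ov K_1\ov W\cap\ov C),\]
so its fixed points in this group lie in $\ov C$. As $\ov K_1\leq\ov C$, the $\ov V$-component of $d(k)$ is trivial for $k\in\ov K_1$. By Shapiro's lemma, $d$ is a coboundary. Hence a $\ov W$-conjugate of $\sigma$ centralizes $\ov K$, and this conjugate is $\ov\alpha$.

\emph{Step 4: $\alpha$ lies in $\F$.} Lift $\ov\alpha$ to $\beta\in\Aut_\F(R)$ of odd order. Then $\beta$ centralizes $K$, and it normalizes $U$ by (\ref{e:U}). So $\alpha^{-1}\beta$ centralizes $K$ and $U/(U\cap Z)$, and therefore acts on $U$ as conjugation by some $u_1\in U$. Since $K_1$ centralizes $U$, the product $u$ of the conjugates $u_1^k$, taken over a transversal of $K_1$ in $K$, is centralized by $K$. Conjugation by $u$ agrees with $\alpha^{-1}\beta$ on $K$ and on $U$, and these generate $R$. Hence $\alpha\in\Aut_\F(R)$.
\end{proof}

\subsection{Proofs of the main results}

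\begin{proof}[Proof of Theorem \ref{t:main}]
If $\E$ is constrained, then it is realized by its model. Otherwise, put $Z=O_2(\E)$ and apply Lemma \ref{l:reduction} and Proposition \ref{p:push}. If we obtain a split four-group, then Proposition \ref{p:group} and the minimality of $\E$ give (2).

In the remaining case $|P/Z|=2^7$, and $3$ divides $|\Aut_\E(P)|$. Every saturated fusion system on a $2$-group of order at most $2^9$ is realizable \cite[Theorem B]{aovsmall}, so $\E/Z$ is realizable. As $\E=PC_\E(Z)$, a $P$-chief series of $Z$ exhibits $\E$ as an iterated central extension of $\E/Z$. A central extension of a realizable fusion system is realizable, by \cite[Corollary 6.14]{bcglo} together with the existence and uniqueness of linking systems \cite{chermak}. This gives (3).
\end{proof}

The first statement of Theorem \ref{t:swan} follows immediately.

\begin{proof}[Proof of Theorem \ref{t:sparse}]
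Let $\F$ be sparse and not constrained. Then $p=2$ by \cite{glesser}, and Theorem \ref{t:main} applies with $\E=\F$. Case (3) cannot occur, since $N_\F(P)$ would then be a nontrivial proper subsystem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nilpotent}]
Fusion systems of blocks are saturated, so (3) implies (2). Applying (2) to principal blocks, and using Frobenius's normal complement theorem, gives (1). A nontrivial saturated fusion system on $P$ contains a sparse one, which is realizable by Theorem \ref{t:sparse}. So (1) implies (3).
\end{proof}

\section{Swan groups for odd primes}\label{s:odd}

We now prove the second statement of Theorem \ref{t:swan}. Our examples have maximal class, and their essential subgroups are pearls in the sense of Grazian \cite{grazian}. Fusion systems of this kind occur in \cite{gp}, and for $p=3$ in \cite{ps}. We claim no novelty for the systems themselves; the point is that the underlying groups are Swan groups. This section uses the classification of finite simple groups.

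Let $p$ be odd and $d=3p-2$, so that $d\equiv1\pmod{p-1}$. Let $\zeta$ be a primitive $p$th root of unity, and put $\Lambda=\mathbb Z[\zeta]/(\zeta-1)^d$ and $\Lambda_i=(\zeta-1)^i\Lambda$. Choose a nonzero alternating form $f$ on $\Lambda/\Lambda_2\cong C_p\times C_p$ with values in $\Lambda_{d-1}\cong C_p$. Let $A$ be the set $\Lambda$ with the multiplication $a\cdot b=a+b+f(a,b)$. Multiplication by $\zeta$ is an automorphism $x$ of $A$, and we put $P=A\rtimes\gen x$.

Since $C_P(x)$ has order $p^2$, the group $P$ has maximal class and order $p^{d+1}$. Its lower central series has $\gamma_{i+1}(P)=\Lambda_i$ for $i\geq1$. We have $Z(A)=\Lambda_2$ and $[A,A]=Z(P)$, and $A$ is the centralizer both of $Z_2(P)$ and of $\gamma_2(P)/\gamma_4(P)$. In particular, $P$ has no abelian maximal subgroup.

\begin{prop}
The group $P$ is a Swan group and is not resistant.
\end{prop}

\begin{proof}
Let $\omega\in\mathbb Z_p^\times$ have order $p-1$. The Galois automorphism $\zeta\mapsto\zeta^\omega$, followed by multiplication by $\omega^{-1}$, preserves $f$. It extends to an automorphism $h$ of $P$, of order $p-1$, with $x^h=x^\omega$. On $E_0=\gen x\times Z(P)$ it has eigenvalues $\omega$ and $\omega^{-1}$, so $P\gen h$ induces a Borel subgroup of $\SL(E_0)$. This subgroup is strongly $p$-embedded, and $E_0$ is minimal among centric subgroups. By \cite[Proposition 5.1]{blo}, the fusion system generated by $\F_P(P\gen h)$ and $\SL(E_0)$ is therefore saturated. So $P$ is not resistant.

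Suppose that an automorphism of $P$ acts on $P/A$ and $A/\gamma_2(P)$ by the scalars $a$ and $b$. It acts on $Z(P)$ as $ba^{d-1}=b$, and also, since $Z(P)=[A,\gamma_2(P)]$, as $b^2a$. If it centralizes $Z(P)$, then $a=b=1$ and it has $p$-power order.

Let $\F$ be any saturated fusion system on $P$, and let $E$ be essential. By \cite[Theorem D]{gp}, an essential subgroup of a group of maximal class is elementary abelian of order $p^2$, nonabelian of order $p^3$, or one of the two centralizers mentioned above. Suppose that $E=A$. The kernel of $\Out_\F(A)$ on $A/Z(A)$ is a $p'$-group that centralizes $[A,A]$. It therefore centralizes $Z(A)$, which is indecomposable under $x$, and so it is trivial. Thus $\Out_\F(A)$ embeds in $\GL_2(p)$, and contains $\SL_2(p)$. An element of order $p-1$ in $\SL_2(p)$ that normalizes $\Out_P(A)$ gives an automorphism of $A$ that extends to $P$ and centralizes $Z(P)$. This contradicts the previous paragraph. If $E$ is nonabelian of order $p^3$, the corresponding automorphism extends to $N_P(E)$, and then to $P$ by Alperin's fusion theorem, giving the same contradiction. So $|E|=p^2$. In particular, $\Aut_\F(R)$ is $p$-closed whenever $|R|>p^2$.

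Now suppose that $\F=\F_P(G)$, with $O_{p'}(G)=1$, has an essential subgroup $E$. A minimal normal subgroup $K$ of $G$ contains $Z(P)$, and hence contains $E$. Since $E\not\leq A$, the group $S=P\cap K$ has index at most $p$ in $P$. It has maximal class, as $C_S(E)=E$. So $K$ is nonabelian simple. A Sylow $p$-subgroup of maximal class has order at most $p^{p+1}$ in an alternating group, and at most $p^6$ in a sporadic group or a group of Lie type in characteristic $p$. As $|S|\geq p^{3p-2}$, the group $K$ is of Lie type in characteristic other than $p$.

The toral part of $S$ \cite[Theorem 4.10.2]{gls} has order greater than $p^2$, so the relative Weyl group that acts on it is $p$-closed, of order divisible by $p$. From the list of these groups, $p=3$ and $K$ is $\PSL_3^\epsilon(q)$, $G_2(q)$ or ${}^3D_4(q)$, where $q\equiv\epsilon\pmod3$ and $\epsilon=\pm1$. Since $|S|\geq3^7$, in fact $q\equiv\epsilon\pmod9$. The last two groups contain $\SL_3^\epsilon(q)$, and hence a subgroup of order $27$ whose automizer involves $\SL_2(3)$, which is impossible. In $\PSL_3^\epsilon(q)$, the group $S$ has an abelian maximal subgroup, and $|S|$ is an even power of $3$. The first fact gives $S\neq P$, so $|S|=3^7$, contradicting the second. Hence $P$ is a Swan group.
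\end{proof}

\end{document}
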